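# Regular Expressions with Backreferences Describe Exactly the EDT0L Languages of Finite Reach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nogami and Terauchi proved that every regular expression with backreferences (rewb) describes a unary parallel multiple context-free language (unary-PMCFL), or equivalently an EDT0L language. This inclusion is strict, and we replace it by an equality. The *reach* of a sentential form is the length of its shortest prefix that contains all of its variables. We prove that rewbs describe exactly the languages of EDT0L systems of finite reach, and exactly the languages of unary-PMCFGs whose functions are *prolongable*. We then determine what separates rewbs from the whole of EDT0L. A language is EDT0L if and only if a rewb describes it after a scratch prefix is discarded, and prefixes of length $O(n^{1+\epsilon})$ suffice for every $\epsilon>0$. Hence EDT0L is the least upper bound of rewbs among classes closed under sequential transductions. Finally, we show that prefixes of length $n^{1+o(1)}$ do not suffice.

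## 1. Introduction

A backreference lets a regular expression repeat a string that it has matched before. For instance, $(_1 (a+b)^* )_1\backslash 1$ describes the copy language $\{ww \mid w\in\{a,b\}^*\}$, which is not context-free. On the other hand, no rewb describes $\{a^nb^n\mid n\ge 0\}$ [2]. It is therefore natural to ask where rewbs lie among the classical language classes.

The known answers are upper bounds. Rewb languages are context-sensitive [4] and indexed [8]. Nogami and Terauchi [9] improved these bounds to the class of unary-PMCFLs, which equals EDT0L [7]. Independently of this line of work, Petersen [10] simulated rewbs by nondeterministic finite automata with one-way sensing heads. To our knowledge, the best upper bound available is the intersection of the last two classes. It is not tight, since it contains $\{a^nb^n\mid n\ge0\}$. The functions in the grammars of [9] append only at the right ends of strings, and that paper suggests using this unidirectionality to lower the bound further.

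We first identify exactly which EDT0L languages are rewb languages. The condition resembles the classical finite-index condition [11]. Finite index bounds *how many* occurrences of variables a sentential form has. Our condition, *finite reach*, bounds *how far to the right* the first occurrence of a variable can be. For unary-PMCFGs, it amounts to requiring that the concatenated outputs of each function begin with its concatenated inputs.

We then show that appending at the right end is not by itself a restriction. A rewb that may first write a scratch prefix can generate any EDT0L language, and we determine how long this prefix must be. The main contributions are as follows:

- **(a)** Rewbs, prolongable unary-PMCFGs and EDT0L systems of finite reach describe the same languages (Theorem 6).
- **(b)** The maximum reach of an EDT0L system is either bounded or at least logarithmic in the word length, and it is decidable which (Proposition 13).
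- **(c)** Every EDT0L language is described by a rewb with scratch $O(n^{1+\epsilon})$, and by a tail-appending grammar (Theorem 17).
- **(d)** There is an EDT0L language for which rewbs with $\kappa$ memory cells need scratch $n^{1+\Theta(1/\kappa)}$ (Theorem 21).

Section 2 recalls the definitions. Sections 3, 4 and 5 prove the results. Section 6 discusses related work, and Section 7 concludes.

## 2. Preliminaries

We use the semantics of rewbs from [12, 6, 9]. Let $\Sigma$ be an alphabet, and let $1,\dots,\kappa$ be the names of *memory cells*.

**Definition 1.** A *ref-word* is a string over $\Sigma$ and the symbols $[_i$, $]_i$ and $i$ for $1\le i\le\kappa$. It is *valid* if, for every $i$, its projection onto $\{[_i,\ ]_i,\ i\}$ belongs to $([_i\,]_i+i)^*$.

The *dereference* $\mathcal D(v)$ is the output of the following scan of $v$, which starts with all cells empty and closed.

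- A letter is appended to the output and to every open cell.
- A reference $i$ appends the content of cell $i$ to the output and to every open cell.
- The symbol $[_i$ empties and opens cell $i$, and $]_i$ closes it.

*Rewbs* are given by
$$\alpha::=a\mid\varepsilon\mid\backslash i\mid\alpha\alpha\mid\alpha+\alpha\mid\alpha^*\mid(_i\alpha)_i,$$
where the body of $(_i\alpha)_i$ does not mention $i$. We also admit the rewb $\emptyset$. Reading $\backslash i$ as $i$ and $(_i\alpha)_i$ as $[_i\alpha]_i$ turns $\alpha$ into an ordinary regular expression. Its language $\mathcal R(\alpha)$ consists of valid ref-words, and $L(\alpha)=\mathcal D(\mathcal R(\alpha))$.

In a valid ref-word, the groups of different cells may overlap without being nested. This adds no expressive power.

**Theorem 2 (Schmid [12]; see also [6]).** *If $R$ is a regular language of valid ref-words, then some rewb describes $\mathcal D(R)$.*

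Next, we recall the unary case of parallel multiple context-free grammars [13].

**Definition 3.** A *unary-PMCFG* has finitely many nonterminals $A$, each with a dimension $d(A)\ge1$, and an initial nonterminal $S$ with $d(S)=1$. It has finitely many rules of two kinds.

- A unary rule is $A\to f\,B$, where $f=\lambda(x_1,\dots,x_{d(B)}).(y_1,\dots,y_{d(A)})$ and each $y_j$ is a string over $\Sigma$ and the $x_i$. If $B$ derives a tuple $\xi$, then $A$ derives $f(\xi)$.
- A nullary rule lets $A$ derive a constant tuple. We regard this tuple as a function of no variables.

The language of the grammar is the set of strings derived from $S$. Its *dimension* is $\max_A d(A)$.

**Definition 4.** An *EDT0L system* $G=(X,\Sigma,H,S)$ consists of a finite set $X$ of variables, an axiom $S\in X$, and a finite set $H$ of *tables*. A table is an endomorphism of $(X\cup\Sigma)^*$ that fixes every letter of $\Sigma$.

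A *derivation* of $w\in\Sigma^*$ is a sequence of *sentential forms* $S=\varphi_0,\varphi_1,\dots,\varphi_T=w$ with $\varphi_t=h_t(\varphi_{t-1})$ and $h_t\in H$. The language $L(G)$ consists of the words that have a derivation.

Unary-PMCFGs and EDT0L systems generate the same class [7]. We write $\mathrm{var}(\varphi)$ for the set of variables occurring in $\varphi$. For $U\subseteq X$, we write $\mathrm{var}(h(U))$ for $\bigcup_{x\in U}\mathrm{var}(h(x))$.

## 3. Rewbs describe exactly the EDT0L languages of finite reach

**Definition 5.** A function $\lambda(x_1,\dots,x_d).(y_1,\dots,y_e)$ is *prolongable* if the string $y_1\cdots y_e$ begins with $x_1\cdots x_d$. In particular, nullary functions are prolongable. A unary-PMCFG is prolongable if all of its functions are.

The *reach* of a sentential form $\varphi$ is the length of its shortest prefix that contains every variable in $\mathrm{var}(\varphi)$. The reach of a derivation is the maximum reach of its sentential forms. An EDT0L system $G$ has *finite reach* if there is an $m$ such that every word of $L(G)$ has a derivation of reach at most $m$.

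Our main theorem is the following.

**Theorem 6.** *For a language $L$, the following are equivalent.*

1. *Some rewb describes $L$.*
2. *Some prolongable unary-PMCFG generates $L$.*
3. *Some EDT0L system of finite reach generates $L$.*
4. *Some EDT0L system generates $L$, and all of its derivations of words of length $n$ have reach $o(\log n)$.*

We first explain the idea. The grammar of [9] stores the output and the cell contents in separate components. We instead cut the output into consecutive pieces, so that each cell content is a concatenation of pieces. The resulting functions are prolongable.

The converse needs more work. A prolongable function such as $\lambda x.\,xxb$ copies a factor and then extends that same factor, and it may do so arbitrarily often. A rewb can neither reference an open group nor reopen a closed one without erasing it. We therefore store a growing factor as its most recent copy, followed by the text added to it since.

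**Example 7.** The language of $(_1a^*)_1(c\backslash1)^*$ is generated by the prolongable grammar
$$S\to(\lambda(x,y).\,xy)\,B,\qquad B\to(\lambda(x,y).(x,\,ycx))\,B\ \mid\ (\lambda x.(x,\varepsilon))\,A,\qquad A\to(\lambda x.\,xa)\,A\ \mid\ \varepsilon .$$
In contrast, the function $\lambda(x,y).(xa,yb)$ used to generate $a^nb^n$ is not prolongable. Correspondingly, the sentential forms $Xa^nYb^n$ have unbounded reach.

We now give the formal constructions.

**Lemma 8.** *The language of a rewb with $\kappa$ cells is generated by a prolongable unary-PMCFG of dimension at most $2\kappa+1$.*

*Proof.* Let $v$ be a prefix of a valid ref-word. For each $i$, keep only the last $[_i$ of $v$ and the $]_i$ after it, if these exist. The kept brackets form a string $\theta(v)$ of length at most $2\kappa$. Their positions cut $\mathcal D(v)$ into a tuple $\xi(v)$ of $|\theta(v)|+1$ possibly empty factors.

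The string $\theta(vc)$ is determined by $\theta(v)$ and $c$. Moreover, $\xi(vc)=f(\xi(v))$ for the following function $f$, which also depends only on $\theta(v)$ and $c$.

- If $c\in\Sigma$, it appends $c$ to the last component.
- If $c=i$, it appends to the last component the concatenation of the components between $[_i$ and $]_i$. It appends nothing if these brackets are absent.
- If $c$ is $]_i$, it adds an empty last component.
- If $c$ is $[_i$, it concatenates the components that were separated by old brackets of cell $i$, and then adds an empty last component.

All of these functions are prolongable.

Take an NFA for $\mathcal R(\alpha)$ in which every state lies on an accepting run. Introduce a nonterminal $A_{q,\theta}$ of dimension $|\theta|+1$ for each pair $(q,\theta(v))$ such that $v$ leads to $q$. Each transition from $q$ to $q'$ on $c$ gives rules $A_{q',\theta'}\to f\,A_{q,\theta}$ as above. Add $A_{q_0,\varepsilon}\to\varepsilon$ for the start state $q_0$. For final states $q$, let $S$ derive the concatenation of the components of $A_{q,\theta}$.

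By induction, $A_{q,\theta}$ derives exactly the tuples $\xi(v)$ such that $v$ leads to $q$ and $\theta(v)=\theta$. Hence $S$ derives exactly $L(\alpha)$. ∎

**Lemma 9.** *Let $m\ge1$.*

1. *The language of a prolongable unary-PMCFG of dimension at most $m$ is generated by an EDT0L system all of whose derivations have reach at most $m$.*
2. *If every word of $L(G)$ has a derivation of reach at most $m$, then a prolongable unary-PMCFG of dimension at most $m$ generates $L(G)$.*

*Proof.* (1) Use variables $(A,j)$ for $1\le j\le d(A)$, a trap variable $F$, and the axiom $(S,1)$. Each rule $A\to f\,B$ gives a table. It maps $(A,j)$ to the $j$-th output of $f$, with each $x_i$ renamed $(B,i)$, and maps all other variables to $F$. Nullary rules are treated in the same way.

By prolongability and induction, every sentential form that has variables but no $F$ begins with $(A,1)\cdots(A,d(A))$ for some $A$, and contains no other variables. Its reach is thus at most $m$. Applying the table of a rule for another nonterminal introduces $F$, which never disappears. So the derivations of the system correspond to those of the grammar and yield the same words.

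(2) Call a string over $X\cup\Sigma$ a *window* if it has length at most $m$ and is either empty or ends in a variable. For each nonempty window $\pi$, introduce a nonterminal $A_\pi$ of dimension $|\pi|$. The initial nonterminal is $A_S$.

Suppose that $h\in H$ and
$$h(\pi)=\pi'u,\qquad \pi'\text{ a window},\quad \mathrm{var}(u)\subseteq\mathrm{var}(\pi').$$
Replace the $j$-th symbol of $\pi'$ by $x_j$. Replace each variable in $u$ by $x_j$, where $j$ is the first position of that variable in $\pi'$. Cut the resulting string into consecutive pieces of lengths $|h(\pi[1])|,\dots,|h(\pi[|\pi|])|$. These pieces are the outputs of a prolongable function $f$. Add the rule $A_\pi\to f\,A_{\pi'}$, which is nullary if $\pi'$ is empty.

By induction, a derivation from $A_\pi$ whose rules come from $h_1,\dots,h_T$, in top-down order, yields $(g(\pi[1]),\dots,g(\pi[|\pi|]))$, where $g=h_T\circ\dots\circ h_1$. Thus the grammar generates only words of $L(G)$.

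Conversely, take a derivation $\varphi_0,\dots,\varphi_T$ of reach at most $m$, stopped at its first form without variables. Let $\pi_t$ be the shortest prefix of $\varphi_t$ containing all of its variables. Then $h_t(\pi_{t-1})$ is a prefix of $\varphi_t$. It contains all variables of $\varphi_t$, because $\pi_{t-1}$ contains all variables of $\varphi_{t-1}$. Hence $h_t(\pi_{t-1})=\pi_tu$ with $\mathrm{var}(u)\subseteq\mathrm{var}(\pi_t)$. The corresponding rules derive $\varphi_T$. ∎

To return to rewbs, we use an intermediate model.

**Definition 10.** Fix a finite set of *marks*. A *mark program* is a sequence of the following instructions, acting on an initially empty string.

- The instruction $a\in\Sigma$ appends $a$.
- The instruction $\mathsf{set}_p$ places mark $p$ at the current right end, removing it from any earlier place.
- For $p\ne q$, the instruction $\mathsf{copy}_{p,q}$ appends the factor between marks $p$ and $q$.

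The program is *legal* if, before each $\mathsf{copy}_{p,q}$, both marks have been set and the last $\mathsf{set}_p$ precedes the last $\mathsf{set}_q$. Its *output* is the final string.

**Lemma 11.** *The language of a prolongable unary-PMCFG is the set of outputs of a regular language of legal mark programs.*

*Proof.* Let $m$ be the dimension, and use $2m+1$ marks. We construct an automaton that follows a derivation bottom-up and whose transitions are labelled by strings of instructions.

A state consists of a nonterminal $A$ and marks $p_0,\dots,p_d$, not necessarily distinct, where $d=d(A)$. We maintain three invariants:

- The current string is $\xi_1\cdots\xi_d$, where $(\xi_1,\dots,\xi_d)$ is the tuple derived so far from $A$.
- Mark $p_j$ lies at the end of $\xi_1\cdots\xi_j$.
- Either $p_{j-1}=p_j$, or $p_{j-1}$ was last set before $p_j$.

The automaton starts with $\mathsf{set}_{p_0}$ and enters a special state with $d=0$, from which it applies a nullary rule.

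Consider an applicable rule whose outputs satisfy $y_1\cdots y_e=x_1\cdots x_d\,s_1\cdots s_r$, and put $c_j=|y_1\cdots y_j|$ for $0\le j\le e$. Process $s_1,\dots,s_r$ in order. A letter is executed as itself. A variable $x_j$ is executed as $\mathsf{copy}_{p_{j-1},p_j}$, or is skipped if these marks are equal.

After $s_i$, if $d+i$ is one of the $c_j$, set a mark that differs from $p_0,\dots,p_d$ and from the marks already set for this rule. At most $m$ such marks are needed. The $j$-th mark of the next state is $p_{c_j}$ if $c_j\le d$, and otherwise the mark just set at position $c_j$.

This preserves the invariants, and the third invariant ensures legality. The states with nonterminal $S$ are final. ∎

**Lemma 12.** *The outputs of a regular language of legal mark programs form a rewb language.*

*Proof.* Let $\pi=(p,q)$ be a pair of distinct marks. Call an occurrence of $\mathsf{set}_p$ or $\mathsf{set}_q$ *$\pi$-relevant* if it is the last occurrence of that instruction before some $\mathsf{copy}_\pi$. Annotate every set instruction with the pairs for which it is relevant. A finite automaton can check these annotations, so the annotated programs form a regular language.

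We translate annotated programs into ref-words by a sequential transducer. Each pair $\pi$ has four private cells, which play the roles $B$ (base), $E$ (extension), $O$ (open) and $N$ (spare). The current assignment of roles is part of the state. The transducer first opens every $O$ and finally closes every $O$. In between, it acts as follows, using the cells of $\pi$.

| Instruction | Emitted symbols | Subsequent change of roles |
|---|---|---|
| $a$ | $a$ | none |
| $\pi$-relevant $\mathsf{set}_p$ | $]_O\ [_O\ [_B\ ]_B\ [_E\ ]_E$ | none |
| $\pi$-relevant $\mathsf{set}_q$ | $]_O\ [_E$ | swap $O$ and $E$ |
| $\mathsf{copy}_\pi$ | $[_N\ B\ E\ ]_N\ [_E\ ]_E$ | swap $B$ and $N$ |

A set instruction emits the indicated symbols for each pair for which it is relevant, in a fixed order. Between instructions, exactly the cells in role $O$ are open. Only closed cells are referenced. The image is therefore a regular language of valid ref-words.

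Fix $\pi$ and cut a program after each $\mathsf{copy}_\pi$. By legality, the relevant instructions in a stretch ending with $\mathsf{copy}_\pi$ are either none, or one $\mathsf{set}_q$, or one $\mathsf{set}_p$ followed by one $\mathsf{set}_q$. The first stretch is of the last kind. Both $\mathsf{copy}_\pi$ and a relevant $\mathsf{set}_p$ empty $E$. Hence **$E$ is empty whenever a relevant $\mathsf{set}_q$ is met.**

We show by induction on the program, simultaneously for all $\pi$, that the dereferenced string equals the program's string. We also show that the following hold from the first relevant $\mathsf{set}_p$ on, where $B$, $E$ and $O$ denote cell contents.

- **(I1)** $BEO$ is the text produced since the latest relevant $\mathsf{set}_p$.
- **(I2)** If a relevant $\mathsf{set}_q$ has followed that $\mathsf{set}_p$, then $BE$ is the text produced between that $\mathsf{set}_p$ and the latest relevant $\mathsf{set}_q$.

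A relevant $\mathsf{set}_p$ empties all three cells, which establishes both statements. At a relevant $\mathsf{set}_q$, the cell $E$ is empty. So the step preserves $BEO$ and leaves the new $O$ empty, which gives (I1) and (I2).

At $\mathsf{copy}_\pi$, the last $\mathsf{set}_p$ and $\mathsf{set}_q$ are relevant by definition. By (I2), the emitted references append the correct text $BE$. This text becomes the new $B$, while $E$ is emptied, so $BE$ is unchanged. The text is also appended to $O$, which preserves (I1).

Every other instruction leaves $B$ and $E$ unchanged and appends its text, if any, to $O$. This completes the induction, and Theorem 2 gives the required rewb. ∎

It remains to treat condition 4. Let $r_G(n)$ be the supremum of the reaches of all derivations in $G$ of words of length at most $n$.

We use the following result of Weber and Seidl [15]. The number of accepting runs of an NFA on a single input is unbounded if and only if there are distinct states $p,q$, each on an accepting run, and a string that labels paths from $p$ to $p$, from $p$ to $q$, and from $q$ to $q$. This condition is decidable.

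**Proposition 13.** *For every EDT0L system $G$, either $r_G$ is bounded or $r_G(n)=\Omega(\log n)$. It is decidable which case holds.*

*Proof.* The reach of $\varphi$ is the number of positions such that the set of variables strictly to their left differs from $\mathrm{var}(\varphi)$. We count these positions by the runs of an NFA over $H$.

Its states are tuples $(z,W,U,j)$, and its start state is $(S,\emptyset,\{S\},1)$. On reading $h$, it moves from $(z,W,U,j')$ to
$$\bigl(h(z)[j],\ \ \mathrm{var}(h(W))\cup\mathrm{var}(h(z)[1..j-1]),\ \ \mathrm{var}(h(U)),\ \ j\bigr)$$
for each $1\le j\le|h(z)|$. The runs on $h_1\cdots h_t$ correspond bijectively to the positions of $\varphi_t$. The last state of a run records the symbol $z$ at that position, the set $W$ of variables to its left, and $U=\mathrm{var}(\varphi_t)$.

Make a state final if $W\neq U$ and some sequence of tables maps all of $U$ into $\Sigma^*$. The latter is a reachability question on subsets of $X$, so at most $2^{|X|}$ tables are needed. The number of accepting runs now equals the reach of $\varphi_t$ if $\varphi_t$ extends to a derivation, and is zero otherwise.

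Thus $r_G$ is bounded exactly when the number of accepting runs is bounded, which is decidable. If it is unbounded, the criterion above gives table sequences $uv^tu'$ with at least $t$ accepting runs. Each extends to a derivation of length $O(t)$ and reach at least $t$. The derived word has length $2^{O(t)}$, so $r_G(n)=\Omega(\log n)$. ∎

*Proof of Theorem 6.* Lemma 8 gives $1\Rightarrow2$, and Lemmas 11 and 12 give $2\Rightarrow1$. Lemma 9(1) gives $2\Rightarrow4$, Proposition 13 gives $4\Rightarrow3$, and Lemma 9(2) gives $3\Rightarrow2$. ∎

The logarithm in condition 4 is the exact threshold.

**Example 14.** Consider the two tables
$$S\mapsto XYZ,\ X\mapsto Xa,\ Y\mapsto Yb,\ Z\mapsto ZZ\qquad\text{and}\qquad S\mapsto S,\ X\mapsto\varepsilon,\ Y\mapsto\varepsilon,\ Z\mapsto c.$$
They generate $\{a^tb^tc^{2^t}\mid t\ge0\}$ through the forms $Xa^tYb^tZ^{2^t}$, so the reach is $O(\log n)$. No rewb describes this language. Otherwise, replacing $c$ by $\varepsilon$ in it would give a rewb for $\{a^tb^t\mid t\ge0\}$, contrary to [2].

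Theorem 6 also produces rewbs for languages whose definitions do not suggest backreferences.

**Corollary 15.** *Let $\tau:\Delta^*\to\Sigma^*$ be a morphism and let $a\in\Delta$. Rewbs describe the following languages.*

1. *$\{\tau(\sigma^t(a))\mid t\ge0\}$, for every endomorphism $\sigma$ of $\Delta^*$ such that $\sigma(a)$ begins with $a$.*
2. *$\{\tau(\sigma_t\cdots\sigma_1(a))\mid t\ge0,\ \sigma_i\in H\}$, for every finite set $H$ of endomorphisms such that $\sigma(b)$ contains all letters of $\Delta$ whenever $\sigma\in H$ and $b\in\Delta$.*

*Proof.* Take $\Delta$, renamed apart from $\Sigma$, as the set of variables and $a$ as the axiom. Use the given morphisms, including $\tau$, as tables. In (1), the forms $\sigma^t(a)$ are prefixes of one another, so the first occurrence of each variable never moves. In (2), every form with variables, other than the axiom, begins with some $\sigma(b)$. In both cases the reach is bounded. ∎

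## 4. Every EDT0L language is described by a rewb with near-linear scratch

We now turn to the EDT0L languages that rewbs cannot describe.

**Definition 16.** Let $\#\notin\Sigma$. A rewb $\alpha$ is a *scratch description* of $L\subseteq\Sigma^*$ if $L(\alpha)\subseteq\Sigma^*\#\Sigma^*$ and
$$L=\{w\mid u\#w\in L(\alpha)\text{ for some }u\}.$$
The *scratch* of $w\in L$ is the least length of such a $u$.

A unary-PMCFG is *tail-appending of dimension $k$* if it satisfies the following conditions.

- All nonterminals other than $S$ have dimension $k$.
- The nonterminal $S$ occurs only in rules $S\to(\lambda(x_1,\dots,x_k).x_1)\,A$ with $A\ne S$.
- Every nullary rule yields $(\varepsilon,\dots,\varepsilon)$.
- Every other function has a symbol $s\in\Sigma\cup\{x_1,\dots,x_k\}$ such that, for each $i$, its $i$-th output is $x_i$, $x_is$ or $\varepsilon$.

The *work* of a derivation is the sum of the lengths of the values of $s$, over all steps that append $s$ to some component.

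The grammars constructed in [9] are tail-appending in this sense.

**Theorem 17.** *For a language $L$, the following are equivalent.*

1. *$L$ is an EDT0L language.*
2. *For every $\epsilon>0$, $L$ has a scratch description in which words of length $n$ have scratch $O(n^{1+\epsilon})$.*
3. *$L$ has a scratch description.*
4. *Some tail-appending grammar generates $L$.*

The main implication is $1\Rightarrow2$. A rewb can evaluate an EDT0L derivation bottom-up in its scratch prefix, but rewriting every value at every step is too expensive. We instead represent each value by a list of cells, so that lists can be concatenated in the finite control at no cost. To keep the lists short, we merge cells according to a levelled schedule in the style of Bentley and Saxe [1].

**Lemma 18.** *Let $G=(X,\Sigma,H,S)$, $K=|X|$ and $\ell=\max_{h\in H}\sum_{x\in X}|h(x)|$. For every integer $d\ge1$, $L(G)$ has a scratch description with $2Kd+\ell+1$ cells in which words of length $n$ have scratch at most $n+dn\lceil n^{1/d}\rceil$.*

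*Proof.* We construct a finite automaton whose transitions are labelled by rewbs. Kleene's construction then gives the required rewb with the same cells.

A state consists of a set $U\subseteq X$ and a list of cells for each $x\in U$. No cell is listed twice. Listed cells are called *pieces*, and the others are *free*. Initially $U=\emptyset$. There are three kinds of transitions, each available whenever there are enough free cells.

- **Step.** Choose $h$ and $U'$ with $\mathrm{var}(h(U'))=U$. For each $y\in U$, designate one of its occurrences in the strings $h(x)$, $x\in U'$. Form the list of each $x\in U'$ by reading $h(x)$ from left to right:
  - The designated occurrence of $y$ contributes the old list of $y$.
  - A letter $a$ contributes a free cell $i$, written by $(_i\,a)_i$.
  - Any other occurrence of $y$, with old list $j_1,\dots,j_r$, contributes a free cell $i$, written by $(_i\,\backslash j_1\cdots\backslash j_r)_i$. It contributes nothing if $r=0$.

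  Then replace $U$ by $U'$.
- **Merge.** Replace consecutive pieces $j_1,\dots,j_r$ of one list, where $r\ge1$, by a free cell $i$, written by $(_i\,\backslash j_1\cdots\backslash j_r)_i$.
- **Finish.** If $U=\{S\}$, write $\#$ followed by references to the pieces of $S$ in order, and enter a final state with no outgoing transitions.

Every piece is nonempty. By induction, there is a composition $g$ of tables such that the list of each $x\in U$ spells $g(x)$. Indeed, Step replaces $g$ by $g\circ h$, and Merge preserves $g$. So every word written after $\#$ belongs to $L(G)$.

Conversely, let $\varphi_0,\dots,\varphi_T$ derive a word $w$ of length $n$. Apply Step for $h_T,\dots,h_1$, with $U'=\mathrm{var}(\varphi_{T-1}),\dots,\mathrm{var}(\varphi_0)$ respectively. Step keeps all old pieces, and Merge preserves their total length. The total length is therefore always at most $n$, and the Steps write exactly $n$ letters in all. The case $n=0$ is now immediate, so let $n\ge1$ and $B=\lceil n^{1/d}\rceil$.

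We schedule the Merges by giving each piece a *level*. Pieces created by Step have level $0$. After each Step that creates a piece, choose the least $j\in\{1,\dots,d\}$ such that the pieces of level at most $j$ have total length at most $B^j$. Such a $j$ exists because $B^d\ge n$. In every list, merge each maximal run of pieces of level at most $j$ into one piece of level $j$. Call this a *round of index $j$*.

*Length of the scratch.* A round of index $j$ writes at most $B^j$ letters. It raises the level of pieces of total length at least $B^{j-1}$. For $j\ge2$ this follows from the minimality of $j$, and for $j=1$ from the existence of a new piece.

The sum of level times length over all pieces never decreases and is at most $dn$. Hence all rounds together write at most $dnB$ letters.

*Number of cells.* Consider a round of index $j$. Just after the latest round of larger index, all pieces had level greater than $j$ and formed at most $K$ lists. Since then, Steps have moved lists only as wholes, and no round has touched these pieces or created others of level greater than $j$. So the pieces of level greater than $j$ form at most $K$ maximal runs. This also holds if there has been no round of larger index.

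As there are at most $K$ lists, the remaining pieces form at most $2K$ maximal runs. It follows that each positive level has at most $2K$ pieces between rounds. There are at most $\ell$ pieces of level $0$, and one further cell suffices to perform the Merges one at a time. ∎

For the converse, we add a flag to the construction of [9].

**Lemma 19.** *Let $\alpha$ be a scratch description of $L$ with $\kappa$ cells. Then $L$ is generated by a tail-appending grammar of dimension $\kappa+1$. For every $u\#w\in L(\alpha)$, this grammar derives $w$ with work at most $|u\#w|$.*

*Proof.* Every word of $L(\alpha)$ has exactly one $\#$. Hence every ref-word in $\mathcal R(\alpha)$ has exactly one literal $\#$ and never references a cell containing it.

A nonterminal records a state of an NFA for $\mathcal R(\alpha)$, the set of open cells, and whether $\#$ has been read. The first component holds the output after $\#$. The other components hold the cell contents, with $\#$ omitted.

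The rules follow the transitions of the NFA, starting from the empty tuple at its start state. A letter of $\Sigma$ or a referenced content is appended to the open cells, and also to the first component if $\#$ has been read. The symbol $[_i$ empties the component of cell $i$, while $]_i$ and $\#$ change only the nonterminal. At final states, $S$ extracts the first component.

By Definition 1, this grammar generates $L$. Each string counted in the work is also written to $u\#w$ at that step, which gives the bound. ∎

*Proof of Theorem 17.* Lemma 18 with $d\ge1/\epsilon$ gives $1\Rightarrow2$, and $2\Rightarrow3$ is trivial. Lemma 19 gives $3\Rightarrow4$. Finally, $4\Rightarrow1$ holds because unary-PMCFLs are EDT0L languages. ∎

**Corollary 20.** *EDT0L is the least class that contains the rewb languages and is closed under deterministic generalized sequential machine (gsm) mappings. Moreover, every class that contains the rewb languages and is closed under left quotient by regular languages contains EDT0L.*

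*Proof.* The map $u\#w\mapsto w$ is a deterministic gsm mapping. On subsets of $\Sigma^*\#\Sigma^*$, it is also the left quotient by $\Sigma^*\#$. By Theorem 17, both kinds of classes contain EDT0L. Conversely, EDT0L contains the rewb languages and is closed under deterministic gsm mappings (see [3] for a proof). ∎

## 5. Scratch of length $n^{1+o(1)}$ is not enough

Let
$$w_n=b\,a^n\,b\,a^{n-1}\cdots b\,a\,b\qquad\text{and}\qquad L_\downarrow=\{w_n\mid n\ge0\},$$
where $w_0=b$. The tables $S\mapsto bAS,\ A\mapsto Aa$ and $S\mapsto b,\ A\mapsto a$ generate $L_\downarrow$. A deterministic automaton with two one-way heads also accepts it, by comparing consecutive runs of $a$'s. Thus $L_\downarrow$ satisfies the upper bounds of both [9] and [10].

**Theorem 21.** *In every scratch description of $L_\downarrow$ with $\kappa$ cells, words of length $N$ have scratch $\Omega(N^{1+1/(2\kappa+2)})$.*

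Together with Lemma 18, this shows that the optimal exponent for $L_\downarrow$ is $1+\Theta(1/\kappa)$ as $\kappa\to\infty$.

The idea is that a grammar must complete the runs of $a$'s roughly from the shortest to the longest, that is, from right to left. A tail-appending grammar can add material to the left of a string only by copying that string. With boundedly many components, it must copy most runs many times.

We first isolate the counting argument, a variant of the merging lower bounds of [1]. A *$k$-schedule* on items $1,\dots,r$ is a sequence $P_1,\dots,P_r$ with two properties:

- $P_j$ partitions $\{1,\dots,j\}$ into at most $k$ intervals.
- Each interval of $P_j$ is contained in an interval of $P_{j+1}$.

An item $e\le j$ *pays* at stage $j+1$ if the maximum of its interval in $P_{j+1}$ is larger than the maximum of its interval in $P_j$.

**Lemma 22.** *In a $k$-schedule, at most $(p+2)^k-1$ items pay at most $p$ times. Consequently, for fixed $k\ge1$, a $k$-schedule on $r$ items has $\Omega(r^{1+1/k})$ payments.*

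*Proof.* Call an item *cheap* if it pays at most $p$ times. We argue by induction on $k$. For $k=0$ there are no items.

Let $k\ge1$ and $r\ge1$. Let $1=e_0<e_1<\dots<e_s$ be the successive maxima of the interval containing item $1$, and put $e_{s+1}=r+1$. For $1\le g\le s+1$, let *gap $g$* consist of the items strictly between $e_{g-1}$ and $e_g$.

At a stage $j$ with $e_{g-1}<j<e_g$, the first interval has maximum at most $e_{g-1}$. Restricting these stages to gap $g$ therefore gives a $(k-1)$-schedule, whose payments are payments of the original schedule. By induction, each gap has at most $(p+2)^{k-1}-1$ cheap items.

Every item up to $e_g$ pays at least $s-g$ times. So cheap items occur only among the $e_g$ with $s-p\le g\le s$ and in the gaps $g\ge s-p$. Their number is at most
$$(p+1)+(p+2)\bigl((p+2)^{k-1}-1\bigr)=(p+2)^k-1.$$
For the last assertion, take $p=\lfloor(r/2)^{1/k}\rfloor-2$ with $r$ large. At least $r/2$ items then pay more than $p$ times. ∎

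**Proposition 23.** *In a tail-appending grammar of dimension $k$ that generates $L_\downarrow$, every derivation of $w_n$ has work $\Omega(n^{2+1/k})$.*

*Proof.* Read a derivation of $w_n$ bottom-up, omitting the final projection. At time $t$, let $A_t$ be the nonterminal, and let $\nu_t$ assign the current components to $x_1,\dots,x_k$.

The composition of the remaining functions is a string $\varphi_t$ over letters and variables, with $\nu_t(\varphi_t)=w_n$. The symbols of $\varphi_t$ thus divide $w_n$ into *parts*. Each nonempty part at time $t+1$ is either a part at time $t$ or the concatenation of two parts, coming from an output $x_is$. In the latter case, we say that the right part is *moved*.

For $1\le i\le n$, let *block $i$* be the unique occurrence of $ba^ib$ in $w_n$. It is *complete* if it lies in one part. A complete block stays complete.

A variable is *heavy* at time $t$ if it occurs in $\varphi_t$ and its value has at least two $b$'s. Such a value contains a block, so a heavy variable occurs exactly once in $\varphi_t$. Every complete block lies in the part of a heavy variable.

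Let $c(t)$ be the number of complete blocks. Let $m(t)$ be the largest index of a complete block, or $0$ if there is none.

**Claim.** *There is a constant $C$, depending only on the grammar, such that $m(t)\le c(t)+C$.*

If no variable is heavy, then $m(t)=c(t)=0$. Otherwise, let $Z$ be the set of heavy variables, and let $z$ be its leftmost member in $\varphi_t$. Let $\beta$ be the number of $b$'s in the heavy parts. Let $\gamma$ be the number of $b$'s in the other parts to the right of $z$.

The first $b$ of $\nu_t(z)$ begins block $m(t)$. In every word of $L_\downarrow$, the suffix starting with block $i$ has exactly $i+1$ occurrences of $b$. Hence
$$\beta+\gamma=m(t)+1,\qquad c(t)=\beta-|Z|.$$
It therefore suffices to bound $\gamma$.

Define the *type* of this situation to consist of $A_t$, $Z$, $z$, and the numbers $\min(2,|\nu_t(x_i)|_b)$ for $1\le i\le k$. Consider another situation of the same type, in any derivation, with data $\nu'$, $\varphi'$ and $\gamma'$. Since the nonterminals agree, $\nu_t(\varphi')\in L_\downarrow$.

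Each variable of $Z$ occurs once in $\varphi'$, with $z$ leftmost. Every other variable occurring in $\varphi'$ has the same number of $b$'s, zero or one, under $\nu_t$ and $\nu'$. So the suffix of $\nu_t(\varphi')$ starting at the first $b$ of $\nu_t(z)$ has $\beta+\gamma'$ occurrences of $b$. This suffix begins with $ba^{m(t)}b$, so $\beta+\gamma'=m(t)+1$.

Thus $\gamma'=\gamma$. As there are finitely many types, the claim follows.

A block that becomes complete in a step must cross the junction inside a new heavy part. There are at most $k$ such junctions, and at most one block crosses each. Therefore $c(t+1)\le c(t)+k$. Since $c(t)\le m(t)$, the claim gives
$$m(t+1)\le m(t)+k+C.$$
The function $m$ is nondecreasing and goes from $0$ to $n$. Let $i_1<\dots<i_r$ be its values greater than $n/2$, first attained at times $t_1<\dots<t_r$. Then $r\ge n/(2(k+C))$.

At time $t_j$, blocks $i_1,\dots,i_j$ are complete and lie in at most $k$ parts, while $i_{j+1},\dots,i_r$ are not complete. Grouping $1,\dots,j$ according to these parts defines a $k$-schedule.

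Suppose that item $e$ pays at stage $j+1$. Blocks of larger index lie further left, so the left end of the part containing block $i_e$ changes between times $t_j$ and $t_{j+1}$. This can happen only if that part is moved in some step of this period.

The work of such a step is at least the sum of the indices of the blocks in the appended value, and each $i_e$ exceeds $n/2$. The total work is therefore at least $n/2$ times the number of payments. By Lemma 22, it is $\Omega(n^{2+1/k})$. ∎

*Proof of Theorem 21.* Let $u\#w_n\in L(\alpha)$. Lemma 19 and Proposition 23 give $|u\#w_n|=\Omega(n^{2+1/(\kappa+1)})$. Since $N=|w_n|=(n+1)(n+2)/2$, we obtain $|u|=\Omega(N^{1+1/(2\kappa+2)})$. ∎

## 6. Related Work

The closest work is that of Nogami and Terauchi [9]. Their main theorem is the implication from rewbs to unary-PMCFGs, which Theorem 6 strengthens to an equivalence with a subclass. Lemmas 8 and 19 are variants of their construction. They also place closed-star rewbs inside the unary multiple context-free languages and the nonerasing stack languages. We do not improve those results.

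Schmid [12] characterized rewbs by regular languages of ref-words and by memory automata. Both models have capturing and referencing as primitive operations, whereas finite reach is a condition on an ordinary rewriting system. We use his theorem to remove overlapping groups in Lemma 12. Freydenberger and Schmid [6] described a family of Fibonacci words by a deterministic rewb. Corollary 15 gives general families of this kind, without determinism.

Petersen [10] simulated rewbs with $k$ variables by $2k+2$ one-way sensing heads, in a slightly different dialect. His simulation tracks the latest copy of a captured string. Lemma 12 applies this idea to a factor that continues to grow. Uezato [14] showed that rewbs with lookaheads capture nondeterministic logspace.

The correspondence between applying tables top-down and evaluating tuples bottom-up is known from [7] and, for streaming string transducers, from [5]. Lemma 9 adds the correspondence between reach and prolongability. The levelled merging in Lemma 18 and the style of counting in Lemma 22 come from the dynamization of static data structures by Bentley and Saxe [1].

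## 7. Conclusion

We have characterized the rewb languages within EDT0L, and EDT0L in terms of rewbs. The following diagram summarizes the results, for any fixed $\epsilon>0$.

$$
\begin{array}{c}
\text{REWB}\;=\;\text{prolongable unary-PMCFL}\;=\;\text{EDT0L of finite reach}\\[2pt]
\big\downarrow\ \subseteq\\[2pt]
\text{REWB with scratch } n^{1+o(1)}\\[2pt]
\big\downarrow\ \subsetneq\\[2pt]
\text{REWB with scratch } O(n^{1+\epsilon})\;=\;\text{tail-appending unary-PMCFL}\;=\;\text{EDT0L}
\end{array}
$$

For general rewbs, this settles the question of unidirectionality raised in [9]. Appending to each component separately, with resets allowed as in that paper, still gives all of EDT0L. Appending only to the concatenation of the components gives exactly the rewb languages.

Two questions remain. The first is whether every EDT0L language over a one-letter alphabet is a rewb language. The second is whether closed-star rewbs have a similar exact characterization.
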